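\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\barQ}{{\bar{\Q}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Nm}{{\mathbf N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Periods of matrices and arithmetic unlikely intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Bugeaud--Corvaja--Zannier bound for $\gcd(a^k-1,b^k-1)$, and the
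resulting lower bound for periods of matrices, from $\Z$ to every finitely
generated domain of characteristic zero. This proves, in all dimensions and
with multiplicities, both conjectures of Campagna and Dill on the
intersections of an arithmetic variety with the subgroup schemes of a torus.

If the variety lies in no translate of a proper subgroup we obtain more than
was conjectured: we save a power, and no Diophantine approximation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a domain of characteristic zero, finitely generated as a ring, whose
field of fractions has transcendence degree $d$. Let $A$ be a nonsingular square
matrix over $R$. For an ideal $\fa$ of finite index $\Nm\fa$, the period
$\ord(A,\fa)$ is the smallest $k\geq1$ with $A^k\equiv I \bmod \fa$, or
$\infty$ if there is none. We ask how slowly it can grow with $\Nm\fa$.

For $R=\Z$ the trivial lower bound has the order of $\log\Nm\fa$. Corvaja,
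Rudnick and Zannier \cite{CRZ} determined when it can be improved by an
unbounded factor. The main case is that of two multiplicatively independent
eigenvalues. It rests on a version for number fields \cite{CZ1} of the estimate
\begin{equation}\label{bcz}
\log\gcd(a^k-1,b^k-1)=o(k),
\end{equation}
proved in \cite{BCZ} for multiplicatively independent integers $a,b$ by means
of the Subspace Theorem.

For $d\geq1$ the corresponding question has been open even for the diagonal
matrix with entries $T,T+1,T-1$ over $\Z[T]$. Here the greatest common divisor
is replaced by
$$
a_k=\#\;\Z[T]\big/\big(T^k-1,\ (T+1)^k-1,\ (T-1)^k-1\big),
$$
and Problem~1 of Campagna and Dill \cite{CD} asks whether $\log a_k=o(k^2)$.

In general the period can tend to infinity with $\Nm\fa$ only if, for each
$k\geq1$, the entries of $A^k-I$ generate an ideal of finite index. Under this
necessary assumption we prove:

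\begin{thm}\label{Thm1}
One has $\ord(A,\fa)\gg(\log\Nm\fa)^{1/(d+1)}$. If $A$ has $d+2$
multiplicatively independent eigenvalues, then
$$
\frac{\ord(A,\fa)}{(\log\Nm\fa)^{1/(d+1)}}\to\infty\qquad\text{as }\Nm\fa\to\infty.
$$
If it has $d+2$ eigenvalues which are independent modulo $\barQ^*$, then
$\ord(A,\fa)\gg(\log\Nm\fa)^{1/\kappa}$ for every $\kappa>d+1-\frac1{2d+5}$.
\end{thm}

We deduce this from a bound for greatest common divisors in $R$. Fix ring
generators $x_1,\dots,x_m$ of $R$. For $T\geq1$ let $R(T)$ be the set of values
$f(x_1,\dots,x_m)$, where $f$ is an integer polynomial with $\deg f\leq T$ and
$\|f\|_1\leq \exp(T)$. Here $\|f\|_1$ is the sum of the absolute values of the
coefficients.

For an ideal $J$, the {\em finite part} of $R/J$ is the product of the local
rings at the isolated points of $\Spec R/J$. It is a finite ring and a direct
factor of $R/J$. We write $\gamma(J)$ for the logarithm of its cardinality.
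Thus $\gamma(J)=\log\Nm J$ when $J$ has finite index, and for $R=\Z$ this is
the logarithm of the gcd of the generators.

Fix also multiplicatively independent units $u_1,\dots,u_n$ of $R$ and an
integer $s$. For $\lambda\in\Z^n$ we use the notation $u^\lambda$ for the
corresponding monomial and $|\lambda|$ for the maximum norm.

\begin{thm}\label{Thm2}
Let $X\geq2$, and let $J$ be generated by at most $s$ elements of $R(X)$.
\begin{enumerate}
\item[(a)] One has $\gamma(J)\ll X^{d+1}$.
\end{enumerate}
Suppose that $J$ contains $u^\lambda-1$ for $r\geq d+2$ linearly independent
vectors $\lambda$ with $|\lambda|\leq X$.
\begin{enumerate}
\item[(b)] For every $\epsilon>0$ one has $\gamma(J)\leq\epsilon X^{d+1}$ as
soon as $X\geq X_0(\epsilon)$.
\item[(c)] If $u_1,\dots,u_n$ are independent modulo $\barQ^*$, then
$$
\gamma(J)\ll X^{d+1-\delta}\log X,\qquad \delta=\frac{r-d-1}{3r-d-1}.
$$
\end{enumerate}
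The implied constants and $X_0(\epsilon)$ are independent of $J$ and $X$.
\end{thm}

In the example above we may take $R=\Z[T,1/(T^3-T)]$, $d=1$ and $r=3$. We get
$$
\log a_k\ll k^{13/7}\log k .
$$

{\bf Motivation:} Zannier \cite[Chapter 2]{Za} interprets \eqref{bcz} as a
statement on unlikely intersections in a torus over $\Spec\Z$. Campagna and Dill
\cite{CD} made this into two general conjectures.

Let $K$ be a number field, and let $\cV\subset\G^n_{m,\cO_K}$ be an integral
closed subscheme of dimension $d+1$ which dominates $\Spec\cO_K$. A proper flat
subgroup scheme $\cH$ is cut out by the characters in a lattice
$\Lambda\subset\Z^n$ of some rank $r\geq1$. Its {\em complexity} is the least
$X$ such that $\Lambda$ is generated by vectors of norm at most $X$. Put
$$
\sigma(\cV\cap\cH)=\sum_Z\mult(Z)\,\deg(Z)\,\log\Nm\fp_Z .
$$
The sum is over the irreducible components $Z$ of $\cV\cap\cH$ which lie in the
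fibre over some maximal ideal $\fp_Z$. The multiplicity is the length of the
local ring of $\cV\cap\cH$ at the generic point of $Z$. The degree is that of
the closure of $Z_{\rm red}$ in $\mathbb P^n$ over $\cO_K/\fp_Z$.

\begin{thm}\label{Thm3}
Let $\cV$ be fixed.
\begin{enumerate}
\item[(a)] For all $\cH$ one has $\sigma(\cV\cap\cH)\ll X^{d+1}$.
\item[(b)] If $\cV_K$ lies in no proper algebraic subgroup, then for every
$\epsilon>0$ there is a constant $c$ such that
$\sigma(\cV\cap\cH)\leq\epsilon X^{d+1}+c$ whenever $r\geq d+2$.
\item[(c)] If no component of $\cV_\barQ$ lies in a translate of a proper
algebraic subgroup and $r\geq d+2$, then
$\sigma(\cV\cap\cH)\ll X^{d+1-\delta}\log 2X$, with $\delta$ as in
Theorem~\ref{Thm2}.
\end{enumerate}
\end{thm}

The condition $r\geq d+2$ says that $\dim\cV+\dim\cH<n+1$. Parts (a) and (b)
prove the two conjectures of \cite{CD}, the likely and the unlikely intersection
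bounds. That paper obtains the first without multiplicities, generalizing work
in \cite{BCMOS}. It derives the second for $d=0$ from \cite{CZ1}, and for $d=1$
it bounds the individual primes which occur when $\cH$ is the $k$-torsion.
Levin \cite{Le} extended \eqref{bcz} in another direction: he replaces the
identity of the torus by a subvariety, but keeps $d=0$.

The proof counts elements of $R$. Every class in the finite part of $R/J$ has a
small representative. We take $D$ classes and combine their representatives
into a single element of $R$, not much larger, from which all $D$ classes can be
recovered by differentiating. Hence there cannot be many classes.

The auxiliary function used for this is borrowed from Stepanov's method, as in
Heath-Brown and Konyagin \cite{HK}, and from the Wronskian method of Corvaja and
Zannier \cite{CZ2,CZ3}. Those arguments concern a curve over one field, whereas
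here all the primes are treated together. The use of the Koszul complex for
interpolation at isolated points is in the spirit of Chardin and Philippon
\cite{CP}.

\section{Proof of Theorem~\ref{Thm2}}

Throughout, $C$ denotes a large constant which may change from line to line. It
and the implied constants do not depend on $J$ or $X$. Let $E(T)$ be the
$\Q$-span of $R(T)$ in $R\otimes\Q$. We begin by counting.

\begin{lem}\label{count}
Let $S,T\geq1$, and let $E\subset R\otimes\Q$ be a subspace of finite dimension.
\begin{enumerate}
\item[(i)] $\dim E(T)\ll T^d$ and $\log\#(R(T)\cap E)\ll T\dim E$. In
particular $\log\#R(T)\ll T^{d+1}$.
\item[(ii)] For an integer $N\neq0$, the set $R\cap E$ meets at most
$|N|^{\dim E}$ classes modulo $NR$.
\item[(iii)] For $0\neq W\in R(S)$, the set $R(T)$ meets at most $\exp(CST^d)$
classes modulo $WR$.
\end{enumerate}
\end{lem}

\begin{proof}
By Noether normalization, $R\otimes\Q$ is a finite torsion-free module over a
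polynomial ring $\Q[t]=\Q[t_1,\dots,t_d]$. Embed it in a free module $\Q[t]^l$.
Multiplication by each $x_i$ acts on a set of module generators through a fixed
matrix over $\Q[t]$. So, after multiplication by a common denominator, the
elements of $R(T)$ become vectors of integer polynomials of degree at most $CT$
with coefficients at most $\exp(CT)$ in absolute value. An element of $E$ is
determined by $\dim E$ suitably chosen coefficients. This gives (i).

Part (ii) holds because every finitely generated subgroup of $E$ is free of rank
at most $\dim E$.

For (iii) we may assume $S\leq T$, by (i). Put $h=\lfloor T/S\rfloor$, and let
$\cR\subset R(T)$ consist of elements which are pairwise incongruent modulo $W$.
Since $R$ is a domain, the sums $\sum_{0\leq i<h}g_iW^i$ with $g_i\in\cR$ are
distinct. They lie in $R(3T)$, so $h\log\#\cR\ll T^{d+1}$.
\end{proof}

Next we find small representatives. The group $G$ in the following lemma will be
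trivial until Section~3.

\begin{lem}\label{reps}
Let $G$ be a finite abelian group. Let $J\subset R[G]$ be generated by at most
$s$ values at $(x_1,\dots,x_m)$ of polynomials $f$ over $\Z[G]$ with
$\deg f\leq X$ and $\|f\|_1\leq\exp(X)$. Then every element of the finite part
$B$ of $R[G]/J$ is the image of some $\sum_{g\in G}c_g\,g$ with all
$c_g\in R(CX)$. The constant $C$ is independent of $G$.
\end{lem}

\begin{proof}
Adjoin to the given polynomials a fixed set of generators for the relations
among the $x_i$. Homogenize them all to a common degree $h\ll X$, obtaining forms
$F_1,\dots,F_l$ with $l\ll1$. Let $Y$ be their zero scheme in the projective
space $\mathbb P^m$ over $\Z[G]$. Then $Y_0=\Spec B$ is a finite open and closed
subscheme of $Y$, contained in the affine chart.

Consider the Koszul complex of the $F_i$, twisted so as to read
$$
\cK:\qquad \cO\to\cO(h)^{\oplus l}\to\dots\to\cO((l-1)h)^{\oplus l}\to\cO(lh),
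$$
with the last term in degree $0$. No twist is negative, so no term has higher
cohomology. The hypercohomology group $M=\mathbb H^0(\mathbb P^m,\cK)$ is
therefore the group of forms of degree $lh$ modulo the $\Z$-span of the forms
$g\mu F_i$, where $g\in G$ and $\mu$ is a monomial of degree $(l-1)h$.

Cover $\mathbb P^m$ by the open sets $U_0=\mathbb P^m\setminus(Y\setminus Y_0)$
and $U_1=\mathbb P^m\setminus Y_0$. The complex $\cK$ is exact on $U_0\cap U_1$,
which does not meet $Y$. By Mayer--Vietoris,
$$
M=\mathbb H^0(U_0,\cK)\oplus\mathbb H^0(U_1,\cK).
$$
On $U_0$ the cohomology sheaves of $\cK$ are supported on the finite set $Y_0$,
so they have no higher cohomology. Hence the first summand is $B$, and the
projection $M\to B$ is dehomogenization followed by reduction.

Since $B$ is finite, each of its elements is thus the image of a {\em torsion}
element of $M$. Such an element is represented by an integral form which is a
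rational linear combination of the $g\mu F_i$. Replace the rational numbers by
their fractional parts. The form remains integral and its class in $M$ does not
change. Each of its integer coefficients is now at most $\sum_i\|F_i\|_1$ in
absolute value. As its degree is $lh\ll X$, the lemma follows.
\end{proof}

For the rest of this section $J$ is as in Theorem~\ref{Thm2}, and $B$ is the
finite part of $R/J$. Lemma~\ref{reps} and Lemma~\ref{count}(i) prove part (a).
With Lemma~\ref{count}(iii) in place of (i) we get
\begin{equation}\label{modW}
\log\#(B/WB)\ll SX^d\qquad\text{for }0\neq W\in R(S).
\end{equation}
If $W\in J$, the left-hand side is $\gamma(J)$.

Let $F$ be the field of fractions of $R$, and let $F_0$ be the subfield of
algebraic numbers in $F$. We need a derivation $\partial$ of $F$ with field of
constants $F_0$ and with $\partial R\subset R$. If $d=0$, take $\partial=0$.
Otherwise start from
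$$
\frac{\partial}{\partial t_1}+\sum_{i=2}^d\frac1{t_1+i}\,\frac{\partial}{\partial t_i}
$$
on $\Q(t_1,\dots,t_d)$. Its constants are rational numbers, because the functions
$z,\log(z+2),\dots,\log(z+d)$ are algebraically independent over $\C$. Its
extension to the finite extension $F$ therefore has field of constants $F_0$.
Multiplying by a suitable nonzero element of $R$, we obtain $\partial$.

The main step of the proof is the following.

\begin{prop}\label{amplify}
Let $X\leq T\leq T'$. Let $\chi_1,\dots,\chi_D$ be monomials $u^\lambda$ with
$|\lambda|\leq T'$, linearly independent over $F_0$, such that
$\chi_a\equiv1\bmod J$ and $\chi_a^{-1}\in E(T)$ for all $a$. Then
\begin{equation}\label{amp}
\gamma(J)\ll X^dD^2\log(DT')+\frac{T^d\,T'}{D}.
\end{equation}
If $J$ contains an integer $N\neq0$, the last term may be replaced by
$T^d\log|N|/D$.
\end{prop}

\begin{proof}
Put $\omega_a=\partial\chi_a/\chi_a$ and $\theta_{ja}=\partial^j\chi_a/\chi_a$.
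These elements lie in $R$, and
$$
\theta_{0a}=1,\qquad\theta_{j+1,a}=\partial\theta_{ja}+\omega_a\theta_{ja}.
$$
By the Wronskian criterion,
$W=\det(\theta_{ja})_{0\leq j<D,\,1\leq a\leq D}$ is not zero.

For a vector $b\in R^D$ define
$$
\phi_j(b)=\sum_a b_a\theta_{ja},\qquad(\nabla b)_a=\partial b_a-\omega_ab_a .
$$
The recursion for $\theta_{ja}$ gives
\begin{equation}\label{rec}
\phi_j(\nabla b)=\partial\phi_j(b)-\phi_{j+1}(b).
\end{equation}
Now let $b$ be the vector of cofactors of the last row of the determinant. Then
$\phi_j(b)=0$ for $j<D-1$, and $\phi_{D-1}(b)=W$. By \eqref{rec} and induction on
$i$, the element $\phi_j(\nabla^ib)$ is $0$ if $i+j<D-1$, and is $(-1)^iW$ if
$i+j=D-1$.

Our auxiliary function is $P=\sum_ab_a\chi_a^{-1}$. We have
$$
\partial^iP=\sum_a(\nabla^ib)_a\,\chi_a^{-1}\equiv\phi_0(\nabla^ib)\bmod J,
$$
and therefore
\begin{equation}\label{vanish}
\partial^iP\equiv0\quad(0\leq i<D-1),\qquad \partial^{D-1}P\equiv\pm W\qquad\bmod J.
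\end{equation}

We estimate the sizes. Lift $\partial$ to a derivation of the ring of integer
polynomials in $m$ variables. It raises the degree of a polynomial $f$ by $O(1)$
and multiplies $\|f\|_1$ by $O(\deg f)$. Each $\omega_a$ is an integral
combination of the $\partial u_i/u_i$ with coefficients at most $T'$. So
$\theta_{ja}$, for $j<D$, is given by a polynomial of degree at most $Cj$ and
norm at most $(CDT')^j$. It follows that $W$ and all the $(\nabla^ib)_a$ with
$i<D$ lie in $R(S)$, where
$$
S=CD^2\log(DT').
$$
If $S>X$, the proposition follows from part (a). So assume $S\leq X$.

By Lemma~\ref{reps} we can choose $\cR\subset R(CX)$ such that $g\mapsto Wg$ is a
bijection from $\cR$ onto $WB$. By \eqref{modW},
\begin{equation}\label{many}
\gamma(J)\leq\log\#\cR+CSX^d .
\end{equation}
Let $N$ be an integer in $J$, possibly $0$. We claim that the elements
\begin{equation}\label{sums}
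\sum_{j=0}^{D-1}g_j\,\partial^jP,\qquad (g_0,\dots,g_{D-1})\in\cR^D,
\end{equation}
are pairwise incongruent modulo $NR$.

Suppose that $\sum_j(g_j-g_j')\partial^jP\in NR$ for two different tuples, and
let $j$ be the largest index with $g_j\neq g'_j$. Apply $\partial^{D-1-j}$, which
preserves $NR$, and reduce modulo $J$. By Leibniz's rule and \eqref{vanish}, only
the term $(g_j-g_j')\partial^{D-1}P$ survives. Hence $W(g_j-g'_j)\in J$, contrary
to the choice of $\cR$. This proves the claim.

The elements \eqref{sums} lie in $R(CT')\cap E(CT)$. Taking $N=0$ and using
Lemma~\ref{count}(i), we get $D\log\#\cR\ll T^dT'$. If $N\neq0$,
Lemma~\ref{count}(ii) gives $D\log\#\cR\ll T^d\log|N|$. Together with
\eqref{many}, this proves the proposition.
\end{proof}

To apply this we need linearly independent monomials. Let
$$
\Lambda_0=\{\lambda\in\Z^n:\ u^\lambda\in F_0\}.
$$
The group $\Z^n/\Lambda_0$ is free. We fix a norm $\|\cdot\|$ on it.

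\begin{lem}\label{indep}
Let $\lambda_1,\dots,\lambda_D\in\Z^n$ be pairwise incongruent modulo
$\Lambda_0$, and suppose that the $u^{\lambda_a}$ are linearly dependent over
$F_0$. Then among the differences $\lambda_a-\lambda_b$ there are two which are
linearly independent in $\Z^n/\Lambda_0$ and have norm at most $CD^2$ there.
\end{lem}

\begin{proof}
The hypotheses force $d\geq1$. Let $V$ be a component of $\Spec(R\otimes\barQ)$.
Then $R$ embeds in $\barQ[V]$, and $u^\lambda$ is constant on $V$ exactly when
$\lambda\in\Lambda_0$.

We first fix a curve with the same property. For points $y_0,\dots,y_l$ of $V$,
consider the lattice of those $\lambda$ for which all the ratios
$u^\lambda(y_i)/u^\lambda(y_0)$ are roots of unity. If it is larger than
$\Lambda_0$, we can lower its rank by adding a point. So it equals $\Lambda_0$
for some finite set of points. Take an irreducible curve in $V$ through these
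points. On its smooth projective model, the map sending $\lambda$ to the divisor
of $u^\lambda$ is injective on $\Z^n/\Lambda_0$. Hence
$\deg u^\lambda\gg\|\lambda\|$.

We use the theorem of Brownawell and Masser \cite{BM}. On a curve of genus $g$ in
characteristic zero, let $f_1+\dots+f_h=0$ with $h\geq3$, where no proper subsum
vanishes and all zeros and poles of the $f_i$ lie in a finite set $\Sigma$. Then
every ratio $f_i/f_j$ has degree at most
$\frac12(h-1)(h-2)\big(\#\Sigma+\max(0,2g-2)\big)$.

Restrict the linear relation to our curve, discard the zero terms, and take a
minimal vanishing subsum. If the differences of its exponents spanned a group of
rank at most one modulo $\Lambda_0$, some nonconstant $u^\lambda$ would satisfy a
nontrivial equation with constant coefficients. So two of these differences are
independent. By the theorem just quoted, they have norm $O(D^2)$.
\end{proof}

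\subsection*{Proof of part (c)}
Here $\Lambda_0=0$. Let $\lambda_1,\dots,\lambda_r$ be the given vectors, and put
$$
\Delta=\big\lceil X^{1/(3r-d-1)}\big\rceil,\qquad D=\Delta^r .
$$
Then $D^2\ll X^{1-\delta}$ and $\Delta^{d+1}/D\leq X^{-\delta}$. Consider the $D$
monomials with exponents $a_1\lambda_1+\dots+a_r\lambda_r$, where
$0\leq a_i<\Delta$. All of them are congruent to $1$ modulo $J$.

If they are linearly dependent, Lemma~\ref{indep} gives a nonzero element
$W=u^\lambda-1$ of $J\cap R(CD^2)$. Then \eqref{modW} yields
$\gamma(J)\ll X^{d+1-\delta}$. If they are independent, we apply \eqref{amp} with
$T=T'=C\Delta X$ and obtain
$$
\gamma(J)\ll X^dD^2\log X+\frac{(\Delta X)^{d+1}}D\ll X^{d+1-\delta}\log X .
$$

\subsection*{Proof of part (b)}
Suppose that $\gamma(J)>\epsilon X^{d+1}$ along a sequence of pairs $(J,X)$ with
$X\to\infty$. We may assume $r=d+2$. From now on the constants may depend on the
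sequence. They will not depend on the auxiliary integer $\Delta$, which we keep
fixed while $X\to\infty$.

For $a\in\Z^r$ write $\lambda(a)=\sum a_i\lambda_i$ and $\chi(a)=u^{\lambda(a)}$.
These vary along the sequence. Always $\chi(a)\equiv1\bmod J$, and
$\chi(a)\neq1$ if $a\neq0$. Passing to a diagonal subsequence, we may assume that
for each $a$ either $\|\lambda(a)\|\to\infty$, or the class of $\lambda(a)$
modulo $\Lambda_0$ is eventually constant. The vectors $a$ of the second kind
form a subgroup $\Omega$. Let $\Omega_0\subset\Omega$ be the subgroup of those
for which this class is eventually zero.

Let $\Gamma=\{u^\lambda:\lambda\in\Lambda_0\}$. Let $\cO\subset R$ be the ring
generated by $\Gamma$, and let $K_0=\cO\otimes\Q$, a number field. For
$a\in\Omega$ we can write, for large $X$,
\begin{equation}\label{cf}
\chi(a)=c\,f,
\end{equation}
where $f$ is a fixed monomial and $c\in\Gamma$ has logarithmic height $O(X)$. If
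$a\in\Omega_0$ we take $f=1$; otherwise $f$ is transcendental.

We shall use the following remark. If $J$ contains a nonzero algebraic number of
height $O(X)$, then it contains an integer $N\neq0$ with $\log|N|\ll X$, namely
the constant term of its minimal polynomial over $\Z$.\smallskip

{\em Case 1: $\rank\Omega_0\geq2$.} Then $J$ contains $c_1-1$ and $c_2-1$, where
$c_1,c_2\in\Gamma$ are multiplicatively independent and have height $O(X)$. The
ring $\cO'$ generated by $\cO$ and the integers of $K_0$ is a ring of
$S$-integers of $K_0$, and $q\cO'\subset\cO$ for a fixed integer $q\geq1$.

By the theorem of Corvaja and Zannier \cite{CZ1}, for each $\eta>0$ all but
finitely many multiplicatively independent pairs of $S$-units satisfy
$$
\sum_{v\text{ finite}}-\min\big(0,\log\max(|c_1-1|_v,|c_2-1|_v)\big)
\leq\eta\max\big(h(c_1),h(c_2)\big).
$$
So the index $N_0$ of the ideal $(c_1-1,c_2-1)$ in $\cO'$ has $\log N_0=o(X)$.
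Since $qN_0\in J$, \eqref{modW} gives $\gamma(J)=o(X^{d+1})$, a
contradiction.\smallskip

In each remaining case it suffices to show that, for every $\Delta$,
\begin{equation}\label{goal}
\limsup\ \gamma(J)/X^{d+1}\ll1/\Delta .
\end{equation}
For fixed $\Delta$, the first term of \eqref{amp} will always be
$o(X^{d+1})$.\smallskip

{\em Case 2: $\rank\Omega\leq1$ and $\Omega_0=0$.} Take the $\Delta^{d+2}$
monomials $\chi(a)$ with $0\leq a_i<\Delta$. For large $X$ their exponents are
pairwise incongruent modulo $\Lambda_0$. A difference of exponents can have
bounded norm only if it comes from $\Omega$. So by Lemma~\ref{indep} the
monomials are linearly independent for large $X$. Proposition~\ref{amplify} with
$T=T'=C\Delta X$ gives \eqref{goal}.\smallskip

{\em Case 3: $\rank\Omega=\rank\Omega_0=1$.} By the remark, applied to
$\chi(a)-1$ with $0\neq a\in\Omega_0$, the ideal $J$ contains an integer $N\neq0$
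with $\log|N|\ll X$. Some coordinate hyperplane of $\Z^r$ meets $\Omega$ only in
$0$. Take the $\Delta^{d+1}$ monomials $\chi(a)$ with $a$ in this hyperplane and
$0\leq a_i<\Delta$. As in Case~2, they are linearly independent for large $X$.
The second form of Proposition~\ref{amplify}, with $T=T'=C\Delta X$, gives
\eqref{goal}.\smallskip

{\em Case 4: $\rank\Omega\geq2$ and $\rank\Omega_0\leq1$.} Choose two independent
vectors of $\Omega$, the first outside $\Omega_0$. Write the corresponding
monomials as in \eqref{cf}: $\chi_1=c_1f_1$ and $\chi_2=c_2f_2$, with $f_1$
transcendental. Since $K_0$ has finite dimension, the elements
$\chi_1^{-i}\chi_2^{-j}$ with $0\leq i,j<\Delta$ lie in $E(X)$ for large $X$. We
may therefore use Proposition~\ref{amplify} with $T=X$ and $T'=C\Delta X$.

If $f_1,f_2$ are algebraically independent, the $\Delta^2$ monomials
$\chi_1^i\chi_2^j$ are linearly independent, and \eqref{amp} gives \eqref{goal}.

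Otherwise let $\Phi(f_1,f_2)=0$, where $\Phi\in\cO[Y_1,Y_2]$ is irreducible over
$K_0$. As $f_i\equiv c_i^{-1}\bmod J$, the number $\beta=\Phi(c_1^{-1},c_2^{-1})$
lies in $J$. It has height $O(X)$. Passing to a subsequence, we may assume that
it is never zero or always zero.

If $\beta\neq0$, then $J$ contains an integer $N\neq0$ with $\log|N|\ll X$. The
second form of the proposition, applied to $1,\chi_1,\dots,\chi_1^{\Delta-1}$,
gives \eqref{goal}.

Finally let $\beta=0$. By Lang's theorem \cite{La}, a curve in $\G_m^2$ which
contains infinitely many points of a finitely generated group contains a
translate of a one-dimensional subtorus by one of these points. So if $(c_1,c_2)$
took infinitely many values, $\Phi$ would be a term times $Y_1^iY_2^j-c$, with
$i,j$ coprime and $c\in\Gamma$. Then $f_1^if_2^j=c=c_1^{-i}c_2^{-j}$, that is,
$\chi_1^i\chi_2^j=1$, which is impossible. Hence the nonzero element $\chi_1-1$
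of $J$ takes only finitely many values, and \eqref{modW} gives
$\gamma(J)\ll X^d$.\smallskip

Every case leads to a contradiction, and Theorem~\ref{Thm2} is proved.

\section{Proof of Theorem~\ref{Thm3}}

Let $R$ be the coordinate ring of $\cV$, and let $u_1,\dots,u_n$ be the
coordinate functions. As generators $x_i$ we take the $u_i^{\pm1}$ together with
a $\Z$-basis of $\cO_K$. The hypothesis in (b) says that the $u_i$ are
multiplicatively independent. The hypothesis in (c) says that they are
independent modulo $\barQ^*$. Neither is used in the proof of
Theorem~\ref{Thm2}(a).

The lattice $\Lambda$ has a basis of vectors of norm $O(X)$. So
$\cV\cap\cH=\Spec R/J$, where $J$ is generated by $r$ elements $u^\lambda-1$ of
$R(CX)$. The components of dimension zero contribute exactly $\gamma(J)$ to
$\sigma(\cV\cap\cH)$. By Theorem~\ref{Thm2}, it remains to show that the other
components contribute $O(X^d)$.

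For a component $Z$ of characteristic $p$, let $\deg'Z$ be the degree of
$Z_{\rm red}$ in the affine space over $\F_p$ with coordinates $x_1,\dots,x_m$.
Over $\bar\F_p$ this variety splits into $[\cO_K/\fp_Z:\F_p]$ pieces, each of
which projects isomorphically onto a conjugate of $Z_{\rm red}\subset\G_m^n$. A
linear projection does not raise the degree, so
$$
\deg(Z)\log\Nm\fp_Z\leq\deg'(Z)\log p .
$$
The following lemma therefore completes the proof.

\begin{lem}
For $t\geq1$ let $\sigma_t=\sum\mult(Z)\deg'(Z)\log p$, the sum being over the
components $Z$ of $\Spec R/J$ of dimension $t$ and positive characteristic $p$.
Then $\sigma_t\ll X^{d+1-t}$.
\end{lem}

\begin{proof}
We cut these components down to points. Let $q$ be a prime larger than all the
characteristics which occur, and let $G$ be cyclic of order $q$ with generator
$y$. Choose exponents $b_{ij}$ modulo $q$ independently and uniformly at random,
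and put
$$
L_i=y^{b_{i0}}+y^{b_{i1}}x_1+\dots+y^{b_{im}}x_m\in R[G],\qquad i=1,\dots,t.
$$
Let $Z$ be one of our components, and let $\zeta\in\bar\F_p$ be a primitive
$q$-th root of unity. Call the pair $(Z,\zeta)$ {\em good} if, for $y=\zeta$, the
equations $L_i=0$ cut out exactly $\deg'Z$ points of $Z(\bar\F_p)$, none of which
lies on another component of $\Spec R/J$.

This holds whenever the coefficients of the $L_i$ avoid a certain hypersurface,
which does not depend on $q$. The coefficients are independent and uniform in a
set of $q$ elements. So for large $q$ each pair is good with probability at least
$1/2$. We can therefore fix $q$ and the $b_{ij}$ so that
\begin{equation}\label{good}
\sum_{(Z,\zeta)\text{ good}}\mult(Z)\deg'(Z)\log p\ \geq\ \frac{q-1}2\,\sigma_t .
\end{equation}

Let $B$ be the finite part of $R[G]/(J,L_1^X,\dots,L_t^X)$. By Lemmas~\ref{reps}
and \ref{count},
\begin{equation}\label{upper}
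\log\#B\ll qX^{d+1},
\end{equation}
with a constant independent of $q$.

For a lower bound, let $\Z_p^{\rm ur}$ be the ring of integers of the maximal
unramified extension of $\Q_p$. The exponent of $p$ in $\#B$ is the length of
$B\otimes\Z_p^{\rm ur}$. This change of base preserves multiplicities, and it
splits $R[G]$ into factors indexed by the $q$-th roots of unity.

Take one of the $\deg'Z$ points attached to a good pair. Let $(Q,\mathfrak m)$ be
the local ring of $(R/J)\otimes\Z_p^{\rm ur}$ at this point. It has dimension
$t$, and $\mathfrak q=(L_1^X,\dots,L_t^X)$ is a parameter ideal contained in
$\mathfrak m^X$. So $Q/\mathfrak q$ is a factor of $B\otimes\Z_p^{\rm ur}$. The
standard properties of the Hilbert--Samuel multiplicity \cite[\S14]{Ma} give
$$
\operatorname{length}(Q/\mathfrak q)\geq e(\mathfrak q)\geq e(\mathfrak m^X)
=X^te(\mathfrak m)\geq X^t\mult(Z).
$$
Different good pairs give different factors. By \eqref{good} we find
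$\log\#B\geq\frac{q-1}2X^t\sigma_t$, and comparison with \eqref{upper} proves the
lemma.
\end{proof}

\section{Proof of Theorem~\ref{Thm1}}

Let $J_k$ be the ideal generated by the entries of $A^k-I$. These entries lie in
$R(Ck)$. If $k=\ord(A,\fa)$ is finite, then $J_k\subset\fa$, and so
\begin{equation}\label{period}
\log\Nm\fa\leq\log\Nm J_k=\gamma(J_k).
\end{equation}
The first assertion now follows from Theorem~\ref{Thm2}(a).

For the other two we pass to the eigenvalues. As $\det A$ is a unit modulo $J_k$,
we may adjoin its inverse to $R$ without changing $B=R/J_k$. Let $R'$ be the
domain obtained by then adjoining all the eigenvalues. It is a finite $R$-module,
and the eigenvalues are units in it. Let $u_1,\dots,u_{d+2}$ be the independent
eigenvalues, and put
$$
J_k'=J_kR'+(u_1^k-1,\dots,u_{d+2}^k-1).
$$
This ideal has finite index, and Theorem~\ref{Thm2} applies to it with $r=d+2$
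and $X=Ck$.

If $v$ is an eigenvector for $u_i$ with entries in $R'$, then
$(u_i^k-1)v=(A^k-I)v$. Hence there is a nonzero $w\in R'$, independent of $k$,
with $wJ'_k\subset J_kR'$. Choose an $R$-linear map $\tau:R'\to R$ with
$W=\tau(w)\neq0$. For $g\in J_k'\cap R$ we have $Wg=\tau(wg)\in J_k$.

The kernel of $B\to R'/J'_k$ is thus annihilated by $W$. Since $B$ is finite,
this kernel has at most $\#(B/WB)$ elements. By \eqref{modW},
$$
\gamma(J_k)\leq\gamma(J_k')+O(k^d).
$$
Theorem~\ref{Thm2}(b) now gives $\gamma(J_k)=o(k^{d+1})$. If the $u_i$ are
independent modulo $\barQ^*$, part (c) gives
$\gamma(J_k)\ll k^{d+1-1/(2d+5)}\log 2k$. By \eqref{period}, these are the two
remaining assertions.

\section{Comments}

The number $d+2$ cannot be lowered. Take $R=\Z[T_1,\dots,T_d]$ and the diagonal
matrix $A$ with entries $2,T_1,\dots,T_d$. Then $R/J_k$ is free of rank $k^d$
over $\Z/(2^k-1)$, so
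$$
\log\Nm J_k=k^d\log(2^k-1),\qquad \ord(A,J_k)\leq k .
$$
This matrix has $d+1$ independent eigenvalues, and its periods can be as small as
the first assertion of Theorem~\ref{Thm1} allows. The same example shows that the
exponent in part (a) of Theorems~\ref{Thm2} and \ref{Thm3} is sharp.

If we add the diagonal entry $3$, we get
$$
\log\Nm J_k=k^d\log\gcd(2^k-1,3^k-1).
$$
Examples of this kind show that part (b) contains \eqref{bcz} for every value of
$d$, which explains the appeal to \cite{CZ1} in Case~1. They also show that a
power saving without the extra hypothesis of part (c) would give a power saving
in \eqref{bcz}. That is not known, and our method does not reach it, because a
number field has no nonzero derivation. For the same reason the threshold in (b)
is ineffective, while the proofs of (a) and (c) use no form of the Subspace
Theorem.

We do not expect the value of $\delta$ to be optimal, but no value larger than
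$1$ is possible in general. For a prime $p\geq5$, evaluation at the elements of
$\F_p$ other than $0,\pm1$ shows that $a_{p-1}\geq p^{\,p-3}$. The computations
reported in \cite{CD} suggest that $\log a_k=O(k\log k)$. This remains open.

\begin{thebibliography}{BCMOS}

\bibitem[BCMOS]{BCMOS} F. Barroero, L. Capuano, L. M\'erai, A. Ostafe and M. Sha,
{\em Multiplicative and linear dependence in finite fields and on elliptic curves
modulo primes}, arXiv:2008.00389.

\bibitem[BM]{BM} W. D. Brownawell and D. W. Masser, {\em Vanishing sums in
function fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.

\bibitem[BCZ]{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, {\em An upper bound for
the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. {\bf 243} (2003), 79--84.

\bibitem[CD]{CD} F. Campagna and G. A. Dill, {\em Arithmetic unlikely
intersections in powers of the multiplicative group}, with an appendix joint with
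R. Wilms, arXiv:2607.15741.

\bibitem[CP]{CP} M. Chardin and P. Philippon, {\em R\'egularit\'e et
interpolation}, J. Algebraic Geom. {\bf 8} (1999), 471--481.

\bibitem[CRZ]{CRZ} P. Corvaja, Z. Rudnick and U. Zannier, {\em A lower bound for
periods of matrices}, Comm. Math. Phys. {\bf 252} (2004), 535--541.

\bibitem[CZ1]{CZ1} P. Corvaja and U. Zannier, {\em A lower bound for the height
of a rational function at $S$-unit points}, Monatsh. Math. {\bf 144} (2005),
203--224.

\bibitem[CZ2]{CZ2} P. Corvaja and U. Zannier, {\em Some cases of Vojta's
conjecture on integral points over function fields}, J. Algebraic Geom. {\bf 17}
(2008), 295--333.

\bibitem[CZ3]{CZ3} P. Corvaja and U. Zannier, {\em Greatest common divisors of
$u-1$, $v-1$ in positive characteristic and rational points on curves over finite
fields}, J. Eur. Math. Soc. {\bf 15} (2013), 1927--1942.

\bibitem[HK]{HK} D. R. Heath-Brown and S. Konyagin, {\em New bounds for Gauss
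sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math.
{\bf 51} (2000), 221--235.

\bibitem[La]{La} S. Lang, {\em Integral points on curves}, Publ. Math. IH\'ES
{\bf 6} (1960), 27--43.

\bibitem[Le]{Le} A. Levin, {\em Greatest common divisors and Vojta's conjecture
for blowups of algebraic tori}, Invent. Math. {\bf 215} (2019), 493--533.

\bibitem[Ma]{Ma} H. Matsumura, {\em Commutative Ring Theory}, Cambridge
University Press, 1986.

\bibitem[Za]{Za} U. Zannier, {\em Some Problems of Unlikely Intersections in
Arithmetic and Geometry}, Annals of Mathematics Studies {\bf 181}, Princeton
University Press, 2012.

\end{thebibliography}

\end{document}
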